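\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\erfc}{erfc}

\begin{document}
\title[Spectral flow of random matrices]{Pfaffian point processes on the circle from the spectral flow of random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ and $B$ be independent GUE matrices. We find the joint law of all angles at which an eigenvalue of $A\cos\theta+B\sin\theta$ passes through zero, together with the directions of passage. They form a Pfaffian point process, and the correlation function of the spectral flow at any number of angles is a product of two Pfaffians. This extends parametric level statistics at the centre of the spectrum from two parameter values to arbitrarily many. The result comes from a formula for general bi-unitarily invariant matrices, which also covers products of Ginibre matrices, truncated unitary matrices and their inverses. We compute the microscopic limit as well.
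\end{abstract}

\section{Introduction and Main results}

This article determines where, and in which direction, the eigenvalues of a Hermitian random matrix cross zero as a parameter varies. Let $A,B$ be independent $n\times n$ GUE matrices, with density proportional to $e^{-\tr A^2/2}$, and put
\[
H(\theta)=A\cos\theta+B\sin\theta,\qquad N(\theta)=\#\{\text{positive eigenvalues of }H(\theta)\}.
\]
The increments of $N$ are the \emph{spectral flow}.

This family is the standard model for the motion of chaotic energy levels under an external field. Goldberg et al.\ \cite{goldberg} studied the variance of the spectral flow, and Simons and Altshuler \cite{simons} computed the universal correlations between two values of the parameter. Two values give a two-matrix model, and Eynard and Mehta \cite{eynard} solved every Markov chain of GUE matrices. Their solution does not reach three angles, because $H(\theta_3)$ is a linear combination of $H(\theta_1)$ and $H(\theta_2)$.

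The zeros of $\det H(\theta)$ are the real eigenvalues of a pencil. Krishnapur \cite{krishnapur} solved the pencil of two complex Ginibre matrices, and Forrester and Mays \cite{mays} solved its real analogue. Adhikari, Reddy, Reddy and Saha \cite{arrs}, following Akemann and Burda \cite{akemann}, treated products of Ginibre or truncated unitary matrices and their inverses. Their idea is to triangularize all the factors at once, to observe that the Jacobian contains a single Vandermonde factor, and to integrate out the entries above the diagonal.

For Hermitian pencils, the closest work is by Kieburg, Verbaarschot and Zafeiropoulos \cite{kvz} and Kieburg \cite{kieburg}. They obtained the joint density and a Pfaffian structure for the random Wilson--Dirac operator, in which $B$ is a fixed matrix $\diag(I,-I)$. For two random matrices, the mean number of real eigenvalues can be read off from Lerario and Lundberg \cite{lerario}. Xiao et al.\ \cite{xiao} studied the real eigenvalues of pseudo-Hermitian matrices numerically. The recent exact densities of Xiao, Chen and Ryu \cite{xcr} concern two other symmetry classes.

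What, then, is the joint law of $N(\theta_1),\dots,N(\theta_d)$? To our knowledge no exact answer has been found for $d\ge3$, either at finite $n$ or in the microscopic limit. We give the law of the whole function $N$. Our results concern crossings of the level zero in invariant ensembles. We make no claim about other levels or about Wigner matrices.

The matrix $X=(B-iA)/\sqrt2$ is a standard complex Ginibre matrix, and
\[
H(\theta)=\tfrac{i}{\sqrt2}\,(e^{-i\theta}X-e^{i\theta}X^*).
\]
For any invertible $X$, call the zeros of $\det(X-\zeta X^*)$ its \emph{roots}. They are symmetric under $\zeta\mapsto1/\bar\zeta$, and they are simple for almost every $X$.

Suppose that $\zeta$ is a simple root on the unit circle, with $Xv=\zeta X^*v$. Then $v$ is also a left null vector of $X-\zeta X^*$, so simplicity gives $v^*Xv\neq0$. The number $e^{i\theta_j}=v^*Xv/|v^*Xv|$ is a square root of $\zeta$. We call it, and also $\theta_j$, a \emph{phase} of $X$. Since $v^*H'(\theta)v=\sqrt2\,\Re(e^{-i\theta}v^*Xv)$, an eigenvalue of $H$ crosses zero upwards at $\theta_j$ and downwards at $\theta_j+\pi$. Together with $H(\theta+\pi)=-H(\theta)$ this gives
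\begin{equation}\label{index}
2N(\theta)-n=\sum_j\sgn\sin(\theta-\theta_j).
\end{equation}
To a pair of roots $e^{2i\psi\pm D}$ with $D>0$ we attach the numbers $e^{i\psi+D/2}$ and $-e^{i\psi-D/2}$, taken up to a common sign. These pairs and the phases form an unordered list $u(X)=(u_1,\dots,u_n)$, whose squares are the roots.

Put $q=\lfloor n/2\rfloor$, $\delta=(n-1,n-3,\dots,1-n)$ and
\[
\Delta(u)=\prod_{j<k}\Big(\frac{u_j}{u_k}-\frac{u_k}{u_j}\Big)=\det\big[u_j^{\delta_i}\big],\qquad
\kappa_D(\varphi)=\frac{\sin\varphi}{\cosh D+\cos\varphi}.
\]
For real $D\ne0$, define a complex measure $\mu_D$ on pairs by
\begin{equation}\label{mu}
\int Q\,d\mu_D=\frac1{2i}\iint Q(e^{i\theta},e^{i\theta'})\kappa_D(\theta-\theta')\frac{d\theta\,d\theta'}{4\pi^2}
-\frac12\int Q\big(e^{i\psi+\frac{|D|}2},-e^{i\psi-\frac{|D|}2}\big)\frac{d\psi}{2\pi},
\end{equation}
with all angles in $[0,2\pi)$. We call a random matrix \emph{bi-invariant} if its law is unchanged by left and right multiplication by unitary matrices. Let $y(X)\in\R^n$ consist of the logarithms of the diagonal entries of the triangular factor in the QR decomposition, and set
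\[
m(dy)=e^{-\langle\delta,y\rangle}\,\P(y(X)\in dy).
\]
Our first theorem expresses the law of $u(X)$ through $m$.

\begin{theorem}\label{thm:general}
Let $X$ be bi-invariant with a density. For every bounded Borel function $\Phi$ of the list $u$,
\begin{equation}\label{main}
\E\,\Phi(u(X))=\frac1{q!}\int m(dy)\int\Phi(u)\Delta(u)\prod_{j=1}^q\mu_{y_{2j-1}-y_{2j}}(du_{2j-1},du_{2j}).
\end{equation}
For odd $n$, the variable $u_n$ is integrated against the uniform probability measure on the unit circle.
\end{theorem}

The second theorem concerns products $X=X_1^{\epsilon_1}\cdots X_\ell^{\epsilon_\ell}$, where $\epsilon_i=\pm1$ and the $X_i$ are independent. Each $X_i$ is either a Ginibre matrix or the $n\times n$ corner of a Haar unitary matrix of size $n_i\ge2n$. In the two cases put
\[
w_i(y)=e^{(n+1)y-e^{2y}},\qquad w_i(y)=e^{(n+1)y}(1-e^{2y})^{n_i-n-1}\mathbf 1_{y<0}.
\]
Let $p$ be any positive multiple of the convolution of the $2\ell$ functions $w_i(\pm y)$. Let $\Lambda$ be the set of entries of $\delta$, and $\Lambda_+$ the set of positive entries. Define
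\[
g(\varphi)=\int p(D)\kappa_D(\varphi)\,dD,\quad M_k=\int p(D)e^{kD}dD,\quad
\gamma_k=\int p(D)e^{-|kD|}dD,
\]
and $r_k=\gamma_k/M_k$ for $k\in\Lambda$.

\begin{theorem}\label{thm:products}
The phases of $X_1^{\epsilon_1}\cdots X_\ell^{\epsilon_\ell}$ form a Pfaffian point process on $\R/2\pi\mathbb Z$. Its correlation functions are $\rho_d=\Pf[K(\theta_i-\theta_j)]_{i,j\le d}$, where $K_{21}=-K_{12}$ and
\begin{gather*}
K_{11}(\varphi)=\frac1\pi\sum_{k\in\Lambda_+}\frac{\sin k\varphi}{M_k},\qquad
K_{12}(\varphi)=\frac1{2\pi}\sum_{k\in\Lambda}r_ke^{ik\varphi},\\
K_{22}(\varphi)=\frac1\pi\sum_{k\in\Lambda_+}\gamma_kr_k\sin k\varphi-\frac{(-1)^n}{2\pi}\,g(\varphi).
\end{gather*}
The number of phases has the law of $n-2q+2\sum_{k\in\Lambda_+}I_k$, where the $I_k$ are independent Bernoulli variables with means $r_k$.
\end{theorem}

By \eqref{index}, the case of one Ginibre factor answers the question above. The derivatives of the moments of $N$ have a particularly short form. Let $W_n$ be a sum of $n$ independent uniform signs, and let
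\[
\mathcal D(x)=\int_0^\infty e^{-t^2/2}\sin(tx)\,dt,\qquad
\mathcal M(x)=\sgn(x)\int_0^\infty e^{-|x|t-t^2/2}\,dt.
\]
These are a rescaled Dawson function and the odd extension of the Mills ratio.

\begin{theorem}\label{thm:flow}
For GUE matrices $A,B$, consider
\[
\sigma_d=\partial_{\theta_1}\cdots\partial_{\theta_d}\E[N(\theta_1)\cdots N(\theta_d)]
\]
on the set where the angles are distinct modulo $\pi$. It vanishes for odd $d$. For even $d$,
\[
\sigma_d=\Pf\Big[\frac n{4\pi}\E\sin\big(|W_{n-1}|(\theta_i-\theta_j)\big)\Big]\;\Pf\big[G(\theta_i-\theta_j)\big],
\]
where
\[
G(\varphi)=\frac1\pi\int_\R\frac{\kappa_D(\varphi+\pi)+(-1)^n\kappa_D(\varphi)}{(\cosh D)^{n+1}}\,dD.
\]
For distinct $x_1,\dots,x_d\in\R$ and even $d$,
\[
\lim_{n\to\infty}n^{-d/2}\sigma_d\Big(\frac{x}{\sqrt n}\Big)=\frac{(-1)^{d/2}}{\pi^d}\Pf[\mathcal D(x_i-x_j)]\,\Pf[\mathcal M(x_i-x_j)].
\]
\end{theorem}

Sections \ref{sec:general}, \ref{sec:products} and \ref{sec:flow} contain the proofs of these three theorems, in that order. Section \ref{sec:limits} gives the microscopic limit of the crossing process and the fluctuations of the number of crossings. Three technical lemmas are proved in Section \ref{sec:appendix}.

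The starting point is the decomposition of \cite{arrs}, applied to the dependent pair $X,X^*$. It removes the roots off the circle two at a time. A computation with characters then locates the roots on the circle. Characters do not see the directions of crossing, and we recover those from a Laplace equation. This last step adapts Harish-Chandra's method of descent and jump relations for orbital integrals \cite{varadarajan}; we prove what we need of it.

\medskip
\noindent{\bf Generalized Schur decomposition of $(X,X^*)$:} If $Xv=\zeta X^*v$ with $|\zeta|>1$, then $v^*Xv=\zeta\,\overline{v^*Xv}$, so $Xv\perp v$. Take an orthonormal basis whose first vector is proportional to $v$ and whose last is proportional to $Xv$. In this basis $X$ becomes
\begin{equation}\label{schur}
S=\begin{pmatrix}0&0&\beta\\0&X'&*\\ \alpha&*&*\end{pmatrix},\qquad \zeta=\alpha/\bar\beta,
\end{equation}
with $X'$ of size $n-2$. Exchanging the first and last rows makes $S$ and $S^*$ block upper triangular simultaneously. This is the anti-triangular Schur form of numerical linear algebra; compare \cite{mackey}. The null vector at a root of $X'$ has the form $(*,v',0)$. Hence $u(X)$ consists of $u(X')$ and the pair attached to $\zeta$.

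\section{Bi-invariant matrices}\label{sec:general}

\begin{remark}
(i) For generic $X$, the list $u(X)$ is a complete invariant of the congruence $X\mapsto P^*XP$ \cite{horn}. So Theorem \ref{thm:general} gives the law of the congruence class.

(ii) For $n=2$, both roots lie on the circle with probability $\int e^{-|y_1-y_2|}m(dy)$. For a Ginibre matrix this equals $1/2$.
\end{remark}

Let $f$ be the density of $X$ with respect to the Haar measure $|\det X|^{-2n}dX$, and let $F=f|\det X|^{-2n}$. Write $m_f$ for $m$, and $P_f,P_f^0$ for the measures on the left and right of \eqref{main}. All three are linear in $f$, so we allow complex $f$. The Jacobian of the QR decomposition (see the appendix of \cite{arrs}) gives
\begin{equation}\label{qr}
m_f(y)=c_n\,e^{(n+1)\sum y_j}\int F(\diag(e^y)+T)\,dT,\qquad c_n=\prod_{j=1}^n\frac{2\pi^j}{(j-1)!},
\end{equation}
where $T$ runs over strictly upper triangular matrices.

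For Hermitian $Y$ with eigenvalues $\eta_j$, put
\[
\omega(Y)=\prod_{j<k}\frac{\sinh(\eta_j-\eta_k)}{\eta_j-\eta_k},\qquad \tilde f(Y)=\omega(Y)f(e^Y).
\]
By polar decomposition, $f\mapsto\tilde f$ maps the bi-invariant functions in $C_c^\infty(GL_n(\mathbb C))$ onto the conjugation invariant test functions on Hermitian matrices. With holomorphic derivatives, let
\[
\mathcal E_{jk}=\sum_iX_{ij}\frac{\partial}{\partial X_{ik}},\qquad L=4\sum_{j,k}\mathcal E_{jk}\mathcal E_{kj}+|\delta|^2.
\]
This Casimir operator commutes with left and right translations, and it is its own transpose for Haar measure. We write $\nabla^2$ for the Euclidean Laplacian.

\begin{lemma}\label{lem:jacobian}
For continuous, compactly supported, bi-invariant $F$,
\begin{multline*}
\int\sum_{|\zeta|>1}\Phi(u(X))F(X)\,dX\\
=v_n\int_{|\alpha|>|\beta|}(|\alpha|^2-|\beta|^2)\,|\det(\bar\beta X'-\alpha X'^*)|^2\,\Phi(u(S))F(S)\,dS,
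\end{multline*}
where the sum is over roots of $X$ and $v_n=\pi^{2n-3}/((n-1)!(n-2)!)$.
\end{lemma}

\begin{lemma}\label{lem:casimir}
{\rm(a)} The density $m_f(y)$ is a constant times the integral of $\tilde f(Y)$ over the off-diagonal entries of $Y$, with $Y_{jj}=y_j$. In particular $m_f$ is symmetric, and inverting $X$ replaces $m_f(y)$ by $m_f(-y)$.

{\rm(b)} For $f\in C_c^\infty$ we have $m_{Lf}=\nabla^2m_f$ and $\widetilde{Lf}=\nabla^2\tilde f$.

{\rm(c)} Where $X$ has $n$ phases, distinct modulo $\pi$, a smooth function $\Phi$ of these phases satisfies $L\Phi=-\Delta^{-1}\nabla_\theta^2(\Delta\Phi)$.
\end{lemma}

\begin{lemma}\label{lem:walls}
Let $f\in C_c^\infty$. Let $\theta^0\in(\R/2\pi\mathbb Z)^n$ satisfy $\theta^0_1\equiv\theta^0_2\pmod\pi$ and no other relation of this kind. Near $\theta^0$, each of $P_f$ and $P_f^0$ has the following properties.

{\rm(a)} If $\theta_2^0=\theta_1^0$, the density of the phases is $\Delta$ times a smooth function.

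{\rm(b)} If $\theta_2^0=\theta_1^0+\pi$, write $\theta_1=\psi+\varphi/2$ and $\theta_2=\psi+\pi-\varphi/2$. The density of the phases is $\varphi h$, where $h$ is smooth up to $\varphi=0$ from either side and $\partial_\varphi h$ has no jump. Moreover,
\[
h|_{\varphi=0+}-h|_{\varphi=0-}=\lim_{D\downarrow0}D^{-1}\varrho(\psi,D,\theta_3,\dots,\theta_n),
\]
where $\varrho$ is the density of lists with one pair of roots $e^{2i\psi\pm D}$ and phases $\theta_3,\dots,\theta_n$.
\end{lemma}

We shall also use the expansion $\kappa_D(\varphi)=2\sum_{k\ge1}(-1)^{k-1}e^{-k|D|}\sin k\varphi$. For $Q=(u_1/u_2)^k-(u_2/u_1)^k$ with $k\ge1$, it shows that the two terms of \eqref{mu} contribute
\begin{equation}\label{modes}
(-1)^{k-1}e^{-k|D|}\quad\text{and}\quad(-1)^{k-1}\sinh k|D|.
\end{equation}
Their sum is $(-1)^{k-1}\cosh kD$. Monomials of nonzero total degree integrate to zero.

\begin{proof}[Proof of Theorem \ref{thm:general}]
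We use induction on $n$, the cases $n=0,1$ being clear. Put $D_j=y_{2j-1}-y_{2j}$.

We first reduce to $f\in C_c^\infty$. For a pair on the circle, use its own factor in $\Delta$ and the bound $|\sin\varphi\,\kappa_D(\varphi)|\le2$. Bound every other factor of $\Delta$ by twice its larger term. This gives
\[
\int|\Delta|\prod_j|d\mu_{D_j}|\le C\max_{\pi\in\mathfrak S_n}e^{\langle\pi\delta,y\rangle}.
\]
Since $m_f$ is symmetric, the total variation of $P_f^0$ is at most $C\|f\|_{L^1}$. The same holds for $P_f$, so the reduction follows by density. Steps 1 and 2 will only use that $f$ is continuous with compact support.

\medskip
\noindent{\bf Step 1: roots off the circle.}
In \eqref{schur} put $|\alpha|=e^{y_1}$ and $|\beta|=e^{y_2}$, and let $(u_1,u_2)$ be the pair attached to $\zeta$. Then $u_1/u_2-u_2/u_1=-2\sinh D_1$. The roots of $X'$ are symmetric in the circle, so
\[
\Delta_\times:=\prod_{i\le2<j}\Big(\frac{u_i}{u_j}-\frac{u_j}{u_i}\Big)=e^{-(n-2)D_1}\prod_{j>2}|\zeta-u_j^2|^2.
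\]
Hence the Jacobian in Lemma \ref{lem:jacobian} equals
\[
2\sinh D_1\,|\alpha\beta|^{n-1}\,|\det X'|^2\,\Delta_\times .
\]
Integrate $F(S)$ over the starred entries. The result is bi-invariant in $X'$ and does not depend on the arguments of $\alpha,\beta$. Multiply it by $|\det X'|^2$ and apply the induction hypothesis to $X'$. By \eqref{qr}, the symmetry of $m_f$ and the identity $c_n=4\pi^2v_nc_{n-2}$, the integral in Lemma \ref{lem:jacobian} becomes
\[
\frac1{(q-1)!}\int_{D_1>0}2\sinh D_1\,m_f(dy)\int\frac{d\psi}{2\pi}\int\Phi\,\Delta_\times\,\Delta(u_3,\dots,u_n)\prod_{j\ge2}d\mu_{D_j}.
\]
This is $q$ times the part of \eqref{main} in which the first pair is off the circle. It is therefore the $P_f^0$-integral of $\Phi$ multiplied by the number of pairs off the circle. As $\Phi$ is arbitrary, $P_f=P_f^0$ on lists with at least one such pair.

\medskip
\noindent{\bf Step 2: roots on the circle.}
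Let $\rho$ be the irreducible rational representation of $GL_n(\mathbb C)$ with highest weight $\lambda$. Let $\chi_\lambda$ be its character, and put $a=\delta+2\lambda$. By Weyl's formula,
\[
\chi_\lambda\big((X^*)^{-1}X\big)=\det[u_j^{a_i}]/\Delta(u).
\]
Call $\lambda$ self-dual if $\lambda_i=-\lambda_{n+1-i}$ for all $i$. We claim that both measures give this function the integral
\begin{equation}\label{char}
\mathbf 1_{\lambda\text{ self-dual}}\int e^{\langle a,y\rangle}m_f(dy).
\end{equation}

For $P_f^0$, expand the determinant along the pairs of columns $(2j-1,2j)$ and apply \eqref{modes}. The integral vanishes unless $\lambda$ is self-dual. In that case, arranging the exponents in opposite pairs produces the sign $(-1)^{nq}$. So does $\prod_{j\le q}(-1)^{a_j-1}$, and the two signs cancel. What remains is $\sum_{\pi\in\mathfrak S_q}\prod_j\cosh(a_{\pi(j)}D_j)$. The symmetry of $m_f$ now gives \eqref{char}.

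For $P_f$ we may assume that $f$ is a probability density. Write $X=UT$, with $U$ Haar distributed and independent of the triangular factor $T$. Then $(X^*)^{-1}X=U(T^*)^{-1}UT$. By Schur orthogonality, the average over $U$ vanishes unless $\lambda$ is self-dual.

A self-dual $\rho$ is of real type. Indeed, it occurs exactly once in $\mathrm{End}(V)$, where $V$ has highest weight $(\lambda_1,\dots,\lambda_q,0,\dots,0)$, and the Hermitian operators form an invariant real structure there. Choose a basis in which $\rho(U)$ is real orthogonal for unitary $U$. Then $\rho(Z)^t=\rho(Z)^{-1}$ for all invertible $Z$, and Schur orthogonality gives
\[
\E\,\chi_\lambda\big(U(T^*)^{-1}UT\big)=\frac{\E\,\chi_\lambda(T^*T)}{\dim\rho}=\E\,|\rho(X)v_\lambda|^2=\E\,e^{2\langle\lambda,y(X)\rangle}.
\]
Here $v_\lambda$ is a unit highest weight vector, and the middle equality uses right invariance. This proves \eqref{char}.

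By Step 1, $P_f-P_f^0$ is carried by lists of $n$ phases. The characters span a dense subspace of the continuous symmetric functions on the torus. Hence the image of $P_f-P_f^0$ under $u\mapsto(u_1^2,\dots,u_n^2)$ is zero.

\medskip
\noindent{\bf Step 3: directions of crossing.}
On lists of $n$ phases, $P_f^0$ has density $\Delta\Psi_f^0$. Here $\Psi_f^0$ is a constant times the antisymmetrization in $\theta$ of
\begin{equation}\label{psi0}
\int m_f(y)\prod_{j=1}^q\kappa_{D_j}(\theta_{2j-1}-\theta_{2j})\,dy.
\end{equation}
Put $\|f\|=\sup_Y(1+|Y|)^{3n^2}|\tilde f(Y)|$. Lemma \ref{lem:casimir}(a) gives $m_{|f|}(y)\le C\|f\|(1+|y|)^{-2n}$. Also $\int|\kappa_D(\varphi)|\,dD\le2\pi$. Thus $|\Psi_f^0|$ and $|\Psi^0_{|f|}|$ are at most $C\|f\|$.

Next, $|P_f|\le P_{|f|}$, and $|\Delta|$ is unchanged when a phase moves by $\pi$. Step 2, applied to $|f|$, therefore shows that $P_f$ has a density $\Delta\Psi_f$ on these lists, with $|\Psi_f|\le C\|f\|$. The difference $R_f=\Psi_f-\Psi_f^0$ is antisymmetric and satisfies
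\begin{equation}\label{bound}
\sup|R_f|\le C\|f\|.
\end{equation}

We claim that, as distributions on the torus,
\begin{equation}\label{laplace}
\nabla^2_\theta R_f=-R_{Lf}.
\end{equation}
First consider the open set where the phases are distinct modulo $\pi$. An antisymmetric test function $Q$ supported there defines a smooth function $\Phi=Q/\Delta$ of $X$, extended by zero. The identity $\int(Lf)\Phi=\int f\,L\Phi$ and Lemma \ref{lem:casimir}(c) give $\nabla^2\Psi_f=-\Psi_{Lf}$ on this set. The function $\kappa_D(\varphi)=\Re\tan\frac{\varphi+iD}2$ is harmonic in $(\varphi,D)$. So \eqref{psi0} and Lemma \ref{lem:casimir}(b) give the same equation for $\Psi^0_f$.

Now consider a point where exactly one relation $\theta_j\equiv\theta_k\pmod\pi$ holds. By Step 1, the density $\varrho$ in Lemma \ref{lem:walls} is the same for $P_f$ and $P_f^0$. That lemma therefore shows that $R_f$ is piecewise smooth and $C^1$ near the point. So \eqref{laplace} holds there too.

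The remaining points form a finite union of submanifolds of codimension at least two. Such a set is removable for bounded solutions of Poisson's equation with bounded right side. This proves \eqref{laplace}.

Fix $a\in\mathbb Z^n\setminus\{0\}$ and let $\Gamma(\tilde f)=\int R_f(\theta)e^{-i\langle a,\theta\rangle}d\theta$. Extend $\Gamma$ to all test functions on Hermitian matrices by averaging over unitary conjugation. By \eqref{bound}, $\Gamma$ is a tempered distribution. By \eqref{laplace} and Lemma \ref{lem:casimir}(b),
\[
\nabla^2\Gamma=|a|^2\Gamma.
\]
Taking Fourier transforms gives $\Gamma=0$. The Fourier coefficient of $R_f$ at $a=0$ vanishes by antisymmetry. Hence $R_f=0$, and $P_f=P_f^0$.
\end{proof}

\section{Products of Ginibre matrices, truncated unitary matrices and inverses}\label{sec:products}

\begin{remark}
The function $p$ does not involve the exponents $\epsilon_i$. So, in contrast with the eigenvalues in \cite{arrs}, the law of $u(X)$ does not depend on which factors are inverted.
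\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:products}]
For a Ginibre matrix, the variables $e^{2y_j}$ are independent with laws $\mathrm{Gamma}(n+1-j)$. For a truncation they are independent with laws $\mathrm{Beta}(n+1-j,n_i-n)$. In both cases $m(y)$ is proportional to $\prod_jw_i(y_j)$. Inversion reflects $m$, by Lemma \ref{lem:casimir}(a). For a product of independent bi-invariant matrices the vectors $y$ add independently, so the measures $m$ convolve. Thus \eqref{main} holds with a normalizing constant in front, and with each pair integrated against the single measure
\[
\mu=\int p(D)\mu_D\,dD.
\]

Give each pair on the circle a weight $s$, and expand $\Delta$ as in Step 2. By \eqref{modes}, the generating function of the number of such pairs is $\prod_{k\in\Lambda_+}(1-r_k+sr_k)$. This proves the last assertion.

For the correlation functions we use the standard Pfaffian calculus (compare \cite{borodin}), written with anticommuting variables. Take generators $\xi_k$ for $k\in\Lambda$, and one more generator $\eta$ if $n$ is odd. Terms containing $\eta$ are omitted for even $n$. Put $\mathsf a(u)=\sum_k\xi_ku^k$, so that
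\[
\mathsf a(u_1)\cdots\mathsf a(u_n)=\Delta(u)\,\xi_{n-1}\xi_{n-3}\cdots\xi_{1-n}.
\]
For a bounded function $t$ on the circle, extended by zero, define
\[
\Omega_t=\int(1+t(u))(1+t(u'))\,\mathsf a(u)\mathsf a(u')\,d\mu+\int(1+t)\,\mathsf a(e^{i\theta})\frac{d\theta}{2\pi}\;\eta .
\]
Then $\E\prod_j(1+t(e^{i\theta_j}))$ is the ratio of the top coefficients of $e^{\Omega_t}$ and $e^{\Omega_0}$. By \eqref{modes},
\[
\Omega_0=(-1)^n\sum_{k\in\Lambda_+}M_k\,\xi_k\xi_{-k}+\xi_0\eta .
\]
Let $\langle\cdot\rangle$ be the normalized Berezin integral with weight $e^{\Omega_0}$. Its nonzero contractions are $\langle\xi_k\xi_{-k}\rangle=(-1)^n\sgn(k)/M_k$ and $\langle\xi_0\eta\rangle=-\langle\eta\xi_0\rangle=1$. Put $\mathsf g=g/(4\pi^2i)$ and
\[
\mathsf b(\theta)=\frac1{2\pi}\Big(\eta-(-1)^n\sum_{k\in\Lambda}\sgn(k)\gamma_k\xi_ke^{ik\theta}\Big).
\]
The Fourier series of $\kappa_D$ gives
\[
\Omega_t-\Omega_0=\int t\,\mathsf a\,\mathsf b\,d\theta+\frac12\iint t\,t'\,\mathsf g(\theta-\theta')\,\mathsf a\,\mathsf a'\,d\theta\,d\theta',
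\]
where primes denote values at $\theta'$. Expanding in $t$, with subscripts for values at $\theta_i$, we get
\begin{equation}\label{wick}
\rho_d=\sum_{\mathcal P}\Big\langle\prod_{\{i<j\}\in\mathcal P}\mathsf g(\theta_i-\theta_j)\,\mathsf a_i\mathsf a_j\prod_{i\text{ unmatched}}\mathsf a_i\mathsf b_i\Big\rangle .
\end{equation}
The sum is over partial matchings of $\{1,\dots,d\}$. By Wick's formula this is the Pfaffian with blocks
\[
\begin{pmatrix}\langle\mathsf a_i\mathsf a_j\rangle&\langle\mathsf a_i\mathsf b_j\rangle\\
\langle\mathsf b_i\mathsf a_j\rangle&\langle\mathsf b_i\mathsf b_j\rangle-\mathsf g(\theta_i-\theta_j)\end{pmatrix}.
\]
With $\varphi=\theta_i-\theta_j$ and $c_0=(-1)^n2\pi i$, the contractions give
\[
\langle\mathsf a_i\mathsf a_j\rangle=c_0K_{11}(\varphi),\qquad \langle\mathsf a_i\mathsf b_j\rangle=K_{12}(\varphi),\qquad
\langle\mathsf b_i\mathsf b_j\rangle-\mathsf g(\varphi)=c_0^{-1}K_{22}(\varphi).
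\]
The factors $c_0^{\pm1}$ cancel in the Pfaffian.
\end{proof}

\section{Spectral flow of the GUE}\label{sec:flow}

For one Ginibre factor we may take $p(D)=(\cosh D)^{-n-1}$. Under the probability density $p(D)e^{kD}/M_k$, the variable $e^{2D}/(1+e^{2D})$ has the law $\mathrm{Beta}(\frac{n+1+k}2,\frac{n+1-k}2)$. For $k\ge0$, $r_k$ is twice the probability that this variable is less than $1/2$. Beta integrals and their expression through binomial tails give
\begin{equation}\label{gue}
\frac1{M_k}=\frac n2\,\P(W_{n-1}=k),\qquad r_k=\P(|W_n|>|k|)\qquad(k\in\Lambda).
\end{equation}
Consequently
\begin{equation}\label{guekernel}
K_{11}(\varphi)=\frac n{4\pi}\E\sin(|W_{n-1}|\varphi),\qquad K_{12}(\varphi)=\frac{\E\sin(|W_n|\varphi)}{2\pi\sin\varphi}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:flow}]
By \eqref{index}, $dN$ has an atom $+1$ at each $\theta_j$ and an atom $-1$ at each $\theta_j+\pi$. Therefore
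\[
\sigma_d(\theta)=\sum_{e\in\{0,1\}^d}(-1)^{e_1+\dots+e_d}\rho_d(\theta+\pi e).
\]
A shift by $\pi$ multiplies both $\mathsf a$ and $\mathsf b$ by $(-1)^{n-1}$, and so it fixes $\mathsf a\mathsf b$. The alternating sum thus removes every term of \eqref{wick} with an unmatched point. Nothing remains when $d$ is odd.

For even $d$, each factor $\mathsf g(\varphi)$ is replaced by $2\mathsf g(\varphi)+2(-1)^n\mathsf g(\varphi+\pi)=c_0^{-1}G(\varphi)$. The sum over perfect matchings is then
\[
\Pf[c_0^{-1}G]\,\langle\mathsf a_1\cdots\mathsf a_d\rangle=\Pf[G]\,\Pf[K_{11}].
\]
With \eqref{guekernel}, this is the first formula.

Put $c=\sqrt{2/\pi}$ and fix $x\neq0$. The central limit theorem gives
\begin{equation}\label{lim1}
n^{-1}K_{11}(x/\sqrt n)\to\frac{c}{4\pi}\mathcal D(x).
\end{equation}
Substitute $D=s/\sqrt n$ in the definition of $g$. Dominated convergence gives $g(x/\sqrt n)\to0$ and
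\begin{equation}\label{lim2}
g(\pi+x/\sqrt n)\to-\int_\R\frac{2x\,e^{-s^2/2}}{s^2+x^2}\,ds=-2\pi c\,\mathcal M(x).
\end{equation}
Hence $G(x/\sqrt n)\to-2c\,\mathcal M(x)$. Since $2c^2/(4\pi)=\pi^{-2}$, the stated limit follows.
\end{proof}

\section{Limiting distributions}\label{sec:limits}

Record a crossing of zero by an eigenvalue of $H(\theta)$ at $\theta=x/\sqrt n$ as a point $(x,e)$. The mark is $e=0$ for an upward crossing and $e=1$ for a downward one. The next theorem gives the limit of this process, and hence of the joint law of the increments of $N(x/\sqrt n)$.

\begin{theorem}\label{thm:limit}
The crossing process converges in law to the Pfaffian point process on $\R\times\{0,1\}$ with the following kernel between $(x_1,e_1)$ and $(x_2,e_2)$. With $x=x_1-x_2$ and $c=\sqrt{2/\pi}$,
\begin{gather*}
K^\infty_{11}=\frac{c\,\mathcal D(x)}{4\pi},\qquad K^\infty_{12}=-K^\infty_{21}=\frac{c\,\mathcal D(x)}{2\pi x},\\
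K^\infty_{22}=\frac1\pi\int_0^\infty\mathcal M(t)\erfc(t/\sqrt2)\sin(tx)\,dt-c\,\mathbf 1_{e_1\ne e_2}\mathcal M(x).
\end{gather*}
\end{theorem}

\begin{proof}
The point $(x,e)$ corresponds to the phase $x/\sqrt n+\pi e$. Multiply its two rows and two columns in the Pfaffian by $(-1)^{(n-1)e}$. This does not change the Pfaffian, and it removes the marks from the three finite Fourier sums in $K$. The remaining term of $K_{22}$ becomes $-(-1)^ng(x/\sqrt n)/2\pi$ for equal marks and $g(\pi+x/\sqrt n)/2\pi$ for unequal marks. Its limit is given by \eqref{lim2}.

The change of scale divides $K_{11}$ by $n$ and $K_{12}$ by $\sqrt n$. Their limits follow from \eqref{guekernel} and the central limit theorem.

If $k/\sqrt n\to t>0$, then $\sqrt n\,\gamma_k\to2\mathcal M(t)$ and $r_k\to\erfc(t/\sqrt2)$. Moreover $\sqrt n\,\gamma_k\le C$ and $r_k\le2e^{-k^2/2n}$. So the sum in $K_{22}$ is a dominated Riemann sum of mesh $2/\sqrt n$, and it converges to the stated integral.

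All rescaled entries are bounded on compact sets, uniformly in $n$. By Hadamard's inequality, the $d$-point functions are at most $C^dd^{d/2}$ there. They converge almost everywhere, and this bound implies convergence in law.
\end{proof}

Finally we count the real eigenvalues of the pencil.

\begin{theorem}\label{thm:count}
Let $Z_n$ be the number of $\theta\in[0,\pi)$ with $\det H(\theta)=0$. Then
\[
\E Z_n=\E|W_n|\sim\sqrt{2n/\pi},\qquad \frac{\operatorname{Var}Z_n}{\E Z_n}\to2\sqrt2-2,
\]
and $Z_n$, centred and normalized, converges in law to a standard Gaussian.
\end{theorem}

\begin{proof}
The number $Z_n$ equals the number of phases. By Theorem \ref{thm:products} and \eqref{gue},
\[
\E Z_n=\sum_{k\in\Lambda}\P(|W_n|>|k|)=\E|W_n|.
\]
Similarly,
\[
\operatorname{Var}Z_n=4\sum_{k\in\Lambda_+}r_k(1-r_k)\sim2\sqrt{2n}\int_0^\infty\erfc(s)(1-\erfc(s))\,ds,
\]
and the integral equals $(\sqrt2-1)/\sqrt\pi$. A sum of independent Bernoulli variables with diverging variance is asymptotically normal.
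\end{proof}

\begin{remark}
The matrix $B^{-1}A$ is pseudo-Hermitian. The ratio $2\sqrt2-2=0.828\ldots$ agrees with the level compressibility $0.83$ measured for that symmetry class in \cite{xiao}.
\end{remark}

\section{Appendix}\label{sec:appendix}

\noindent{\bf Jacobian of the generalized Schur decomposition:}

\begin{proof}[Proof of Lemma \ref{lem:jacobian}]
Write $X=USU^*$ with $S$ as in \eqref{schur}. Here $U$ is a local smooth choice of basis adapted to an ordered pair of orthogonal lines. For $X$ with simple roots, the preimages with $|\alpha|>|\beta|$ correspond bijectively to the roots with $|\zeta|>1$.

Put $\Xi=U^*dU$, a skew-Hermitian matrix. Let $\vartheta=\Xi_{n1}$, and let $\nu,\nu'\in\mathbb C^{n-2}$ be the middle parts of its first and last columns. The volume form in $\vartheta,\nu,\nu'$ has total mass
\[
\mathrm{vol}(\mathbb{CP}^{n-1})\,\mathrm{vol}(\mathbb{CP}^{n-2})=v_n.
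\]
We have $U^*dX\,U=dS+[\Xi,S]$, and $dS$ fills all entries except the zeros of \eqref{schur}. The $(1,1)$ entry is $-\alpha\bar\vartheta-\beta\vartheta$, whose real Jacobian has absolute value $|\alpha|^2-|\beta|^2$. Up to terms in $\vartheta$ and $\bar\vartheta$, the middle part of the first column and the adjoint of the middle part of the first row are
\[
\alpha\nu'-X'\nu\qquad\text{and}\qquad\bar\beta\nu'-X'^*\nu .
\]
This complex linear map has real Jacobian $|\det(\bar\beta X'-\alpha X'^*)|^2$. The area formula completes the proof.
\end{proof}

\noindent{\bf Bi-invariant functions and the Casimir operator:}

We use one classical identity. For a real diagonal matrix $Y$, a Haar unitary $U$ and $s\in\mathbb C^n$,
\begin{equation}\label{gn}
\E\,e^{\langle s-\delta,\,y(e^YU)\rangle}=\omega(Y)^{-1}\,\E\,e^{\sum_js_j(UYU^*)_{jj}}.
\end{equation}
It is the quotient of the Gelfand--Naimark and Harish-Chandra--Itzykson--Zuber formulas; see \cite[Chapters II and IV]{helgason}. Kieburg and K\"osters \cite{kosters} used the transform \eqref{qr} and the first of these formulas to study eigenvalues of bi-invariant matrices.

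\begin{proof}[Proof of Lemma \ref{lem:casimir}]
In polar coordinates $X=Ue^Y$, Haar measure is a constant times $\omega(Y)^2dY\,dU$. Together with \eqref{gn}, this gives (a).

The function $e^{\langle s-\delta,y(X)\rangle}$ is a product of powers of the leading principal minors of $X^*X$. It is annihilated by $\mathcal E_{jk}$ for $j<k$, and $\mathcal E_{jj}$ multiplies it by $(s_j-\delta_j)/2$. By the commutation relations, $L$ multiplies it by $\sum s_j^2$. Integration against $f$ gives $m_{Lf}=\nabla^2m_f$.

By (a), $\widetilde{Lf}$ and $\nabla^2\tilde f$ therefore have the same diagonal marginal. Their Fourier transforms are conjugation invariant and agree on diagonal matrices, so they coincide. This proves (b).

The holomorphic derivatives $\mathcal E_{jk}$ treat $X^*$ as a constant. Hence $L$ multiplies $\chi_\lambda((X^*)^{-1}X)=\det[u_j^{a_i}]/\Delta$ by $|a|^2$, and (c) holds for characters. Both sides of (c) depend only on the derivatives of $\Phi$ in $\theta$ up to second order at the given point. When the roots are distinct, these derivatives can be matched by a linear combination of characters. This proves (c).
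\end{proof}

\noindent{\bf Collision of two roots:}

\begin{proof}[Proof of Lemma \ref{lem:walls}]
We begin with $P_f$. Let $X_0\in\operatorname{supp}f$ have the roots $e^{2i\theta^0_j}$. For $X$ near $X_0$, the spectral projections of $(X^*)^{-1}X$ split $\mathbb C^n$ smoothly into $n-2$ lines and a plane. The plane belongs to the two colliding roots.

These subspaces are orthogonal for the form $X$. Indeed, null vectors $v,v'$ at roots $\zeta,\zeta'$ satisfy $v'^*Xv=\zeta\bar\zeta'\,v'^*Xv$, and the case of a double root follows by continuity.

Let $X_2$ be the restriction of the form to the plane. Define $\psi$ near $\theta_1^0$ by requiring that $e^{4i\psi}$ be the product of the two colliding roots. The Hermitian part of $e^{-i\psi}X_2$ is nondegenerate, since $-e^{2i\psi}$ is not a root. Choose a basis at $X_0$ in which it equals $J\in\{I,-I,\diag(1,-1)\}$. Transport this basis to nearby $X$ by spectral projection, followed by Gram--Schmidt for that Hermitian form. Then
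\[
X_2=e^{i\psi}(J+iY),\qquad Y=Y^*,\qquad \tr JY=0.
\]
The two roots are $e^{2i\psi}(1\pm i\tau)/(1\mp i\tau)$, where $\pm\tau$ are the eigenvalues of $JY$.

The map $X\mapsto(\psi,Y,\theta_3,\dots,\theta_n)$ is a submersion. A local right inverse is obtained by varying the blocks in the fixed basis at $X_0$. The set of points $X_0$ under consideration is compact. By a partition of unity, we may therefore assume that $(\psi,Y,\theta_3,\dots,\theta_n)$ has a smooth density $v$ with compact support. We suppress the variables other than $Y$.

In case (a), only $J=I$ contributes. Then $Y\in\R^3$, and the phases are $\psi\pm\arctan\tau$ with $\tau$ proportional to $|Y|$. The density of $\tau$ is $\tau^2$ times a smooth even function. This gives (a).

In case (b), only $J=\diag(1,-1)$ contributes, and
\[
Y=\begin{pmatrix}t&z\\\bar z&t\end{pmatrix},\qquad\tau^2=t^2-|z|^2.
\]
If $|t|>|z|$, then $\tan(\varphi/2)=\tau$, where $\tau$ is taken with the sign of $t$. If $|t|<|z|$, then $|\tau|=\tanh(D/2)$. Let $\bar v(t,s)$ be the average of $v$ over $|z|^2=s$; it is smooth for $s\ge0$. In the first region, $\tau$ has density $2\pi\tau h_0(\tau)$, where
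\[
h_0(\tau)=\int_\tau^{\sgn(\tau)\infty}\bar v(t,t^2-\tau^2)\,dt .
\]
This function is smooth up to $0$ from either side, and
\[
h_0'(0\pm)=-\bar v(0,0),\qquad h_0(0+)-h_0(0-)=\int_\R\bar v(t,t^2)\,dt.
\]
In the second region, $|\tau|$ has density $2\pi|\tau|\int_\R\bar v(t,t^2+|\tau|^2)\,dt$. The changes of variable to $\varphi$ and $D$ are odd and have the same derivative at zero. This gives (b) for $P_f$.

We turn to $P_f^0$. In case (a), every term of $\Psi^0_f$ is smooth near $\theta^0$. In case (b), so is every term in which $\theta_1,\theta_2$ are not paired. Up to a common constant, the other terms contribute the density
\[
\frac2{4\pi^2}\int_\R b(D,\varphi)\frac{\sin^2\varphi}{\cosh D-\cos\varphi}\,dD .
\]
The factor $2$ counts the two orders of the pair. The function $b$ collects $m_f$, the other factors of $\Delta$ and the other integrations. It is smooth, even in each variable and compactly supported in $D$.

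The kernel $\sin\varphi/(\cosh D-\cos\varphi)$ differs from the Poisson kernel $2\varphi/(\varphi^2+D^2)$ by a smooth function. So this contribution to $h$ is odd in $\varphi$ and smooth from either side, with limits $\pm b(0,0)/\pi$. In particular its derivative has no jump.

With the same common constant, the second term of \eqref{mu} gives
\[
\varrho=\frac4{2\pi}\big(b(0,0)+o(1)\big)\sinh D\qquad(D\downarrow0).
\]
The factor $4$ counts the two signs of $D$ and the two values $\psi,\psi+\pi$. Thus $\varrho/D\to2b(0,0)/\pi$, which is the jump of $h$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{arrs} K. Adhikari, N. K. Reddy, T. R. Reddy and K. Saha, \emph{Determinantal point processes in the plane from products of random matrices}, Ann. Inst. H. Poincar\'e Probab. Statist. 52 (2016); arXiv:1308.6817.
\bibitem{akemann} G. Akemann and Z. Burda, \emph{Universal microscopic correlation functions for products of independent Ginibre matrices}, J. Phys. A 45 (2012), 465201.
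\bibitem{borodin} A. Borodin and C. D. Sinclair, \emph{The Ginibre ensemble of real random matrices and its scaling limits}, Comm. Math. Phys. 291 (2009).
\bibitem{eynard} B. Eynard and M. L. Mehta, \emph{Matrices coupled in a chain: I. Eigenvalue correlations}, J. Phys. A 31 (1998).
\bibitem{mays} P. J. Forrester and A. Mays, \emph{Pfaffian point process for the Gaussian real generalised eigenvalue problem}, Probab. Theory Related Fields 154 (2012).
\bibitem{goldberg} J. Goldberg, U. Smilansky, M. V. Berry, W. Schweizer, G. Wunner and G. Zeller, \emph{The parametric number variance}, Nonlinearity 4 (1991).
\bibitem{helgason} S. Helgason, \emph{Groups and Geometric Analysis}, Academic Press, 1984.
\bibitem{horn} R. A. Horn and V. V. Sergeichuk, \emph{Canonical forms for complex matrix congruence and $*$congruence}, Linear Algebra Appl. 416 (2006).
\bibitem{kieburg} M. Kieburg, \emph{Mixing of orthogonal and skew-orthogonal polynomials and its relation to Wilson RMT}, J. Phys. A 45 (2012), 205203.
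\bibitem{kosters} M. Kieburg and H. K\"osters, \emph{Exact relation between singular value and eigenvalue statistics}, Random Matrices Theory Appl. 5 (2016); arXiv:1601.02586.
\bibitem{kvz} M. Kieburg, J. J. M. Verbaarschot and S. Zafeiropoulos, \emph{Eigenvalue density of the non-Hermitian Wilson Dirac operator}, Phys. Rev. Lett. 108 (2012), 022001.
\bibitem{krishnapur} M. Krishnapur, \emph{From random matrices to random analytic functions}, Ann. Probab. 37 (2009).
\bibitem{lerario} A. Lerario and E. Lundberg, \emph{Gap probabilities and Betti numbers of a random intersection of quadrics}, Discrete Comput. Geom. 55 (2016).
\bibitem{mackey} D. S. Mackey, N. Mackey, C. Mehl and V. Mehrmann, \emph{Numerical methods for palindromic eigenvalue problems: computing the anti-triangular Schur form}, Numer. Linear Algebra Appl. 16 (2009).
\bibitem{simons} B. D. Simons and B. L. Altshuler, \emph{Universalities in the spectra of disordered and chaotic systems}, Phys. Rev. B 48 (1993), 5422.
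\bibitem{varadarajan} V. S. Varadarajan, \emph{Harmonic Analysis on Real Reductive Groups}, Lecture Notes in Math. 576, Springer, 1977.
\bibitem{xcr} Z. Xiao, Z. Chen and S. Ryu, \emph{Exact joint eigenvalue densities of non-Hermitian random matrices are Calogero scattering states}, arXiv:2609.00164.
\bibitem{xiao} Z. Xiao, K. Kawabata, X. Luo, T. Ohtsuki and R. Shindou, \emph{Level statistics of real eigenvalues in non-Hermitian systems}, arXiv:2207.01826.
\end{thebibliography}

\end{document}
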